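\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amssymb,hyperref}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Res}{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Well-posedness of the corrected DLSS equation]{An elementary proof of well-posedness for the corrected Derrida-Lebowitz-Speer-Spohn equation using linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bukal's theorem that the corrected Derrida-Lebowitz-Speer-Spohn equation has a unique global nonnegative weak solution for every initial probability density. The equation is replaced by a norm bound and a family of linear inequalities with constant coefficients for the square root of the density. These are solved by a weak limit of Fourier-Galerkin approximations. Mollification then yields the equation, the regularity and contractivity in the Hellinger distance. A pointwise commutator estimate gives uniqueness in the whole class of weak solutions. Exponential decay at a rate independent of the initial datum follows as a by-product.
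\end{abstract}

\maketitle

\section{Introduction}
Fourth-order evolution equations for a nonnegative quantity arise in the theory of thin films, in quantum semiconductor modelling and in statistical mechanics. They have no maximum principle, so the sign of the solution is usually secured by a carefully designed approximation. Here we consider the equation
\begin{equation}\label{eq:dlss}
\pa_t u=-\frac12\left(u(\log u)_{xx}\right)_{xx}+2\delta\left(u^{3/4}(u^{1/4})_{xx}\right)_x\,,\qquad u(0)=u_0\,,
\end{equation}
on the torus $\T=\R/\mathbb Z$, with $\delta\in\R$. For $\delta=0$ it is the Derrida-Lebowitz-Speer-Spohn (DLSS) equation for interface fluctuations in the Toom model \cite{DLSS91}. The third-order correction is due to Bordenave, Germain and Trogdon \cite{BGT15}.

For $\delta=0$, local positive solutions were found in \cite{BLS94} and global weak solutions in \cite{JuPi00,JuMa08,GST09}. A construction by finite differences is given in \cite{MRSS23}. Fischer \cite{Fis13} proved uniqueness among solutions for which both $u^{1/2}$ and $u^{1/4}$ belong to $L^2(0,T;H^2)$. The corrected equation was treated by Bukal \cite{Buk20}. His existence proof combines the implicit Euler scheme, a sixth-order regularization in the variable $\log u$, the Leray-Schauder theorem, an algorithmically derived entropy inequality and the Aubin-Lions lemma. For uniqueness he refers to the calculations of \cite{Fis13}.

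The work closest to our method is that of Matthes, Savar\'e and Schlichting \cite{MSS26}, on the case $\delta=0$ with Neumann conditions on convex domains of any dimension. They solve a regularized variational inequality, deduce maximal monotonicity of the operator governing $\sqrt u$, and generate a contraction semigroup. Among many other results, they characterize its trajectories as the supersolutions of constant $L^2$-norm and, in dimension at most three, relate them to the weak solutions in Fischer's class.

We also work with supersolutions, but construct them directly. For positive $v=\sqrt u$, equation \eqref{eq:dlss} reads $2\pa_tv+v_{xxxx}-\delta v_{xxx}=v_{xx}^2/v$, and the right-hand side is the maximum of $2\lambda v_{xx}-\lambda^2v$ over $\lambda\in\R$. We therefore replace the equation by
\begin{equation}\label{eq:idea}
2\pa_tv+v_{xxxx}-\delta v_{xxx}\geq 2\lambda v_{xx}-\lambda^2v\quad\text{for all }\lambda\in\R\,,\qquad \|v(t)\|_{L^2(\T)}\leq1\,.
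\end{equation}
These differential inequalities are linear and have constant coefficients, so they survive both weak limits and mollification. This leads to a new proof of the main result of \cite{Buk20}, which is Theorem 1.1 there.

\begin{theorem}\label{tm:main}
Let $\delta\in\R$, $T>0$, and let $u_0\in L^1(\T)$ be nonnegative with unit mass. There is exactly one nonnegative function $u\in W^{1,1}(0,T;H^{-2}(\T))$ of unit mass such that $u(0)=u_0$, $w=u^{1/4}\in L^2(0,T;H^2(\T))$ and
\begin{equation}\label{eq:weak}
\int_0^T\langle\pa_tu,\phi\rangle_{H^{-2},H^2}\,\dd t+2\int_0^T\!\!\!\int_\T\left(w^2(ww_{xx}-w_x^2)\phi_{xx}+\delta w^3w_{xx}\phi_x\right)\dd x\dd t=0
\end{equation}
for every $\phi\in L^\infty(0,T;H^2(\T))$.
\end{theorem}

We call such a function a \emph{weak solution}. The further hypothesis in \cite{Buk20}, that the entropy $\E(u_0)=2\int_\T(\sqrt{u_0}-1)^2\dd x$ is finite, holds automatically. The proof also gives the following information (compare \cite[Theorem 1.2]{Buk20}, where the decay rate depends on $u_0$).

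\begin{theorem}\label{tm:ltb}
Weak solutions are continuous in time with values in $L^1(\T)$. Any two of them satisfy $\|\sqrt{u(t)}-\sqrt{\tilde u(t)}\|_{L^2(\T)}\leq\|\sqrt{u_0}-\sqrt{\tilde u_0}\|_{L^2(\T)}$, and
\begin{equation*}
\|u(t)-1\|_{L^1(\T)}\leq\sqrt{2\E(u_0)}\,e^{-8\pi^4t}\,,\qquad t\geq0\,.
\end{equation*}
\end{theorem}

The only equation we solve is a globally Lipschitz system of ordinary differential equations, and the only estimate we need for it is an $L^2$ bound. Its solutions may change sign. The proof of Theorem \ref{tm:main} uses no topological fixed point theorem, no compact embedding and no theory of monotone operators or semigroups. It is independent of the results of \cite{Buk20,Fis13,MSS26}. In particular, it does not need Fischer's condition $u^{1/2}\in L^2(0,T;H^2(\T))$, which is not part of the class in Theorem \ref{tm:main}.

\begin{remark}
Several ingredients are known. The monotonicity behind \eqref{eq:mono} goes back to J\"ungel and Pinnau \cite{JuPi01}. Proving uniqueness by deriving an equation for $\sqrt u$ through regularization is Fischer's strategy \cite{Fis13}, and commutator arguments go back to \cite{DiLi89}. Supersolutions with a norm constraint appear in \cite{MSS26}, as do smoothing based on the convexity of $b^2/a$ and the control of $u^{1/4}$ by $\int v_{xx}^2/v$. Writing $b^2/a$ as a supremum of linear functions is familiar from optimal transport \cite{BeBr00}, and passing to weak limits in linear inequalities is in the spirit of Minty's method \cite{Min62}. To our knowledge, the new points are the use of \eqref{eq:idea} with the resulting construction, and the estimate in Proposition \ref{prop:comm}.
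\end{remark}

Section \ref{sec:dp} collects the identities we need and gives the precise meaning of \eqref{eq:idea}. Both theorems are proved in Section \ref{sec:weak}.

\section{Dissipation properties and convex structure}\label{sec:dp}

We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\T)$, and $Q_T=(0,T)\times\T$. The letters $u,v,w$ are related by $u=v^2=w^4$. Convergence of roots is always deduced from $|\sqrt a-\sqrt b|^2\leq|a-b|$.

\subsection{Entropy production estimates}
We start from a well-known inequality of Lions-Villani type \cite{LiVi95}.

\begin{proposition}\label{prop:q}
Let $0\leq w\in H^2(\T)$. Put $q=w_x^2/w$ where $w>0$ and $q=0$ elsewhere. Then $w_x^2=wq$ and $\|q\|_2\leq3\|w_{xx}\|_2$. If $w>0$, then also
\begin{equation}\label{eq:epi}
\int_\T\frac{v_{xx}^2}{v}\,\dd x\geq4\|w_{xx}\|_2^2\,.
\end{equation}
\end{proposition}
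\begin{proof}
Let $w>0$. Integrating $(w_x^3/w)_x=3qw_{xx}-q^2$ gives $\|q\|_2^2=3(q,w_{xx})$. This implies the bound on $q$. It also implies \eqref{eq:epi}, because $v_{xx}^2/v=4(w_{xx}+q)^2$. For $w\geq0$, apply the bound to $w+\eps$ and use Fatou's lemma. Finally, $w$ is nonnegative and $C^1$, so $w_x=0$ wherever $w=0$.
\end{proof}

If $u$ has unit mass, then $\|w\|_\infty^3\leq\int_\T(w^3+3w^2|w_x|)\dd x\leq1+3\|w_x\|_2$. Hence, for such $u$,
\begin{equation}\label{eq:flux}
w\in L^2(0,T;H^2(\T))\quad\Longrightarrow\quad w^3w_{xx}\ \text{ and }\ w^2w_x^2=w^3q\ \text{ lie in }L^1(0,T;L^2(\T))\,.
\end{equation}

\subsection{Convex structure}
Put
\begin{equation*}
L=\pa_x^4-\delta\pa_x^3\,,\qquad M=2\pa_x^2-\tfrac32\delta\pa_x\,,
\end{equation*}
and let $L^*,M^*$ be the formal adjoints. For $w\in H^2(\T)$ we have
\begin{equation}\label{eq:roots}
v_x^2=4w^2w_x^2\,,\qquad u_{xx}=4w^3w_{xx}+3v_x^2\,.
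\end{equation}
So the coefficients of $\phi_{xx}$ and $\delta\phi_x$ in \eqref{eq:weak} are $\frac12u_{xx}-2v_x^2$ and $\frac12u_{xx}-\frac32v_x^2$, and \eqref{eq:weak} implies
\begin{equation}\label{eq:dist}
\pa_tu+\tfrac12Lu=M(v_x^2)\quad\text{in }\mathcal D'(Q_T)\,.
\end{equation}
Conversely, let $u\geq0$ have unit mass, let $w\in L^2(0,T;H^2(\T))$, and suppose that \eqref{eq:dist} holds. By \eqref{eq:flux} this is an identity in $L^1(0,T;H^{-2}(\T))$. Thus $u\in W^{1,1}(0,T;H^{-2}(\T))$ and \eqref{eq:weak} holds.

For a positive function $f$, smooth in $x$ and absolutely continuous in $t$, the Leibniz rule gives
$\frac12(f^2)_{xxxx}-2(f_x^2)_{xx}=ff_{xxxx}-f_{xx}^2$ and $\frac12(f^2)_{xxx}-\frac32(f_x^2)_x=ff_{xxx}$. Therefore
\begin{equation}\label{eq:res}
\pa_t(f^2)+\tfrac12L(f^2)-M(f_x^2)=f\,\Res(f)\,,\qquad\text{where }\ \Res(f):=2\pa_tf+Lf-\frac{f_{xx}^2}{f}\,.
\end{equation}
Completing the square, we have at each point
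\begin{equation}\label{eq:min}
\Res(f)=\min_{\lambda\in\R}\left(2\pa_tf+Lf-2\lambda f_{xx}+\lambda^2f\right).
\end{equation}
Since $\pa_x^3$ is skew-symmetric, $(Lf,h)+(f,Lh)=2(f_{xx},h_{xx})$. Hence any two smooth positive functions with $\Res(f)\geq0$ and $\Res(h)\geq0$ satisfy
\begin{equation}\label{eq:mono}
2\frac{\dd}{\dd t}(f,h)\geq\int_\T\left(\frac hff_{xx}^2+\frac fhh_{xx}^2-2f_{xx}h_{xx}\right)\dd x
=\int_\T fh\left(\frac{f_{xx}}f-\frac{h_{xx}}h\right)^2\dd x\geq0\,.
\end{equation}

We can now make \eqref{eq:idea} precise. Let $0<T\leq\infty$, $v_0\geq0$ and $\|v_0\|_2=1$. We call $v\in L^\infty(0,T;L^2(\T))$ \emph{admissible} on $[0,T)$ with datum $v_0$ if $\|v(t)\|_2\leq1$ for a.e.~$t$ and
\begin{equation}\label{eq:adm}
\int_0^T\left(v,\,-2\pa_t\phi+L^*\phi-2\lambda\phi_{xx}+\lambda^2\phi\right)\dd t\geq2(v_0,\phi(0))
\end{equation}
for all $\lambda\in\R$ and all $0\leq\phi\in C_c^\infty([0,T)\times\T)$. Dividing by $\lambda^2$ and letting $\lambda\to\infty$ shows that admissible functions are nonnegative.

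\section{Well-posedness and long time behavior}\label{sec:weak}

\subsection{Existence and uniqueness --- proof of Theorem \ref{tm:main}}
Let $v_0=\sqrt{u_0}$. We show in turn that an admissible function exists, that it is unique, that its square is a weak solution, and that the square root of every weak solution is admissible.

\subsubsection{Galerkin equation}\label{sec:galerkin}
Let $P_n$ be the $L^2$-orthogonal projection onto the space $X_n$ of real trigonometric polynomials of degree at most $n$. The function
\begin{equation*}
g_n(a,b)=\max_{|\lambda|\leq n}\,(2\lambda b-\lambda^2a)\,,\qquad(a,b)\in\R^2\,,
\end{equation*}
is globally Lipschitz. Evaluating $a(2\lambda b-\lambda^2a)=b^2-(b-\lambda a)^2$ at a maximizer shows that $a\,g_n(a,b)\leq b^2$, whatever the sign of $a$. The ordinary differential equation
\begin{equation*}
2\pa_tv_n+Lv_n=P_n\,g_n(v_n,v_{n,xx})\,,\qquad v_n(0)=P_nv_0\,,
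\end{equation*}
therefore has a solution $v_n\in C^1([0,\infty);X_n)$, and
\begin{equation*}
\frac{\dd}{\dd t}\|v_n\|_2^2=\int_\T\left(v_n\,g_n(v_n,v_{n,xx})-v_{n,xx}^2\right)\dd x\leq0\,.
\end{equation*}
So a subsequence converges weakly-$*$ to some $v$ in the unit ball of $L^\infty(0,\infty;L^2(\T))$.

Fix $\lambda$ and a test function $\phi\geq0$ with values in some $X_m$. For $n\geq\max(m,|\lambda|)$,
\begin{equation*}
(2\pa_tv_n+Lv_n,\phi)=(g_n(v_n,v_{n,xx}),\phi)\geq(2\lambda v_{n,xx}-\lambda^2v_n,\phi)\,.
\end{equation*}
Integration by parts gives \eqref{eq:adm} for $v_n$, and hence for $v$. A general test function $\phi\geq0$ is the limit, uniformly with all derivatives, of its Fej\'er means in $x$, which are nonnegative. Thus $v$ is admissible on $[0,\infty)$.

\subsubsection{Regularization and contraction}
Let $v$ be any admissible function on $[0,T)$. Fix $0\leq\eta\in C_c^\infty(0,1)$ with integral one, and put
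\begin{equation*}
v_\eps(t,x)=\eps+\int_0^1\!\!\!\int_0^1\eta(r)\eta(s)\,v(t+\eps r,x-\eps s)\,\dd r\dd s\,,\qquad0\leq t<T-\eps\,.
\end{equation*}
This function is smooth and positive, and $\|v_\eps(t)\|_2\leq1+\eps$. Testing \eqref{eq:adm} with translates of the mollifier gives $2\pa_tv_\eps+Lv_\eps-2\lambda v_{\eps,xx}+\lambda^2v_\eps\geq0$ at every point and for every $\lambda$. By \eqref{eq:min},
\begin{equation}\label{eq:super}
\Res(v_\eps)\geq0\,.
\end{equation}

\begin{proposition}\label{prop:contr}
After a change on a null set of times, $v_\eps\to v$ in $C([0,T'];L^2(\T))$ for every $T'<T$. Moreover, $v(0)=v_0$ and $\|v(t)\|_2=1$ for all $t$. If $\tilde v$ is admissible on $[0,T)$ with datum $\tilde v_0$, then
\begin{equation}\label{eq:contr}
\|v(t)-\tilde v(t)\|_2\leq\|v_0-\tilde v_0\|_2\,,\qquad 0\leq t<T\,.
\end{equation}
\end{proposition}
\begin{proof}
Given $0\leq\psi\in C^\infty(\T)$, use \eqref{eq:adm} with $\lambda=0$ and
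\begin{equation*}
\phi(t,x)=\int_{t/\eps}^\infty\eta(r)\,\dd r\int_0^1\eta(s)\psi(x+\eps s)\,\dd s\,.
\end{equation*}
The term with $\pa_t\phi$ equals $2(v_\eps(0)-\eps,\psi)$. The term with $L^*\phi$ is $O(\eps)$, since $\phi=0$ for $t\geq\eps$. Hence $\liminf_{\eps\downarrow0}(v_\eps(0),\psi)\geq(v_0,\psi)$. By density this also holds for $\psi=v_0$. Together with $\|v_\eps(0)\|_2\leq1+\eps$ and $\|v_0\|_2=1$, it gives $v_\eps(0)\to v_0$ in $L^2(\T)$. The same applies to $\tilde v$.

By \eqref{eq:super} and \eqref{eq:mono},
\begin{equation*}
\|v_\eps(t)-\tilde v_{\eps'}(t)\|_2^2\leq(1+\eps)^2+(1+\eps')^2-2(v_\eps(0),\tilde v_{\eps'}(0))\,.
\end{equation*}
The right-hand side does not depend on $t$ and tends to $\|v_0-\tilde v_0\|_2^2$ as $\eps,\eps'\downarrow0$. Taking $\tilde v=v$, we see that $(v_\eps)$ is Cauchy in $C([0,T'];L^2(\T))$. Its limit is $v$, because $v_\eps\to v$ in $L^2(Q_{T'})$. For general $\tilde v$ we then obtain \eqref{eq:contr}. Finally, \eqref{eq:mono} with $f=h=v_\eps$ gives $\|v_\eps(0)\|_2\leq\|v_\eps(t)\|_2\leq1+\eps$, so $\|v(t)\|_2=1$.
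\end{proof}

\subsubsection{Passage to the limit $\eps\downarrow0$}
Let $v$ be the function from Section \ref{sec:galerkin} and let $T<\infty$. By Proposition \ref{prop:contr}, $u=v^2$ belongs to $C([0,T];L^1(\T))$, has unit mass and satisfies $u(0)=u_0$. Also $w_\eps=\sqrt{v_\eps}\to w$ in $C([0,T];L^4(\T))$. Integrating \eqref{eq:super} and using \eqref{eq:epi}, we find for $0\leq s<t\leq T$
\begin{equation}\label{eq:diss}
2\int_s^t\|w_{\eps,xx}\|_2^2\,\dd t'\leq\int_\T\left(v_\eps(t)-v_\eps(s)\right)\dd x\leq1+\eps\,.
\end{equation}
Thus $w\in L^2(0,T;H^2(\T))$, and $w_\eps\rightharpoonup w$ in this space. From $\|f\|_6^6\leq C\|f\|_4^4\|f\|_{H^2}^2$ with $f=w_\eps-w$ we get $w_\eps\to w$ in $L^6(Q_T)$, and so $w_\eps^3\to w^3$ in $L^2(Q_T)$. It follows that $w_\eps^3w_{\eps,xx}\to w^3w_{xx}$ in $\mathcal D'(Q_T)$. By the second identity in \eqref{eq:roots}, also $v_{\eps,x}^2\to v_x^2$ in $\mathcal D'(Q_T)$.

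Now take $f=v_\eps$ in \eqref{eq:res}. The left-hand side converges to $\pa_tu+\frac12Lu-M(v_x^2)$ in $\mathcal D'(Q_T)$. The right-hand side is nonnegative, and integrating \eqref{eq:res} gives
\begin{equation*}
\int_0^T\!\!\!\int_\T v_\eps\Res(v_\eps)\,\dd x\dd t=\|v_\eps(T)\|_2^2-\|v_\eps(0)\|_2^2\to0\,.
\end{equation*}
Hence \eqref{eq:dist} holds, and $u$ is a weak solution.

\subsubsection{Uniqueness}
Let now $u$ be an arbitrary weak solution. In view of \eqref{eq:contr}, it suffices to show that $v=\sqrt u$ is admissible on $[0,T)$ with datum $\sqrt{u_0}$. This time we mollify $u$, in space only. For $0<\eps\leq1$ let
\begin{equation*}
[f]_\eps(x)=\int_\R\rho(s)f(x-\eps s)\,\dd s\,,\qquad\rho(s)=\frac1{\pi\cosh s}\,.
\end{equation*}
The kernel has integral one and satisfies $|\rho'|\leq\rho$ and $|\rho''|\leq\rho$. Omitting the index $\eps$, put
\begin{equation*}
U=[u]_\eps\,,\qquad V=\sqrt U\,,\qquad K=[v_x^2]_\eps-V_x^2\,,\qquad D=U+\frac{U_x^2}U+|U_{xx}|\,.
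\end{equation*}
On $\T$, the map $[\,\cdot\,]_\eps$ is convolution with a smooth, strictly positive function. Hence $U\in W^{1,1}(0,T;C^k(\T))$ for every $k$ and $U(0)=[u_0]_\eps$. Since $u$ has unit mass, $U\geq c_\eps>0$.

\begin{proposition}[Commutator estimate]\label{prop:comm}
As $\eps\downarrow0$, $\,KDU^{-3/2}\to0$ in $L^1(Q_T)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:q}, $G=w+q+|w_{xx}|$ belongs to $L^2(Q_T)$. At a time at which $w\in H^2(\T)$, put
\begin{equation*}
B=[w^3G]_\eps\,,\qquad\beta=\frac{\eps^2B}U\,,\qquad\Gamma(x)=\int_\R\rho(s)^{1/4}G(x-\eps s)\,\dd s\,.
\end{equation*}
We have $u\leq w^3G$, and \eqref{eq:roots} gives $v_x^2\leq4w^3G$ and $|u_{xx}|\leq12w^3G$. Since $u_x=2vv_x$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:ux}
|U_x|\leq[\,|u_x|\,]_\eps\leq4\sqrt{UB}\,.
\end{equation}
Thus $[v_x^2]_\eps$ and $V_x^2=U_x^2/(4U)$ both lie in $[0,4B]$, and $D\leq29B$. Placing the derivatives on the kernel instead gives $D\leq3\eps^{-2}U$, that is, $\beta D\leq3B$. Altogether,
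\begin{equation}\label{eq:KD}
|K|\leq4B\,,\qquad D\leq\frac{32B}{1+\beta}\,.
\end{equation}

The function $s\mapsto\rho(s)u(x-\eps s)$ vanishes at infinity, so it is bounded by the $L^1(\R)$-norm of its derivative. By \eqref{eq:ux},
\begin{equation*}
\sup_{s\in\R}\rho(s)u(x-\eps s)\leq U+\eps[\,|u_x|\,]_\eps\leq(1+4\sqrt\beta)\,U\,.
\end{equation*}
Writing the integrand of $B$ as $(\rho u)^{3/4}\rho^{1/4}G$, we conclude that
\begin{equation*}
B^2\leq(1+4\sqrt\beta)^{3/2}U^{3/2}\Gamma^2\leq17(1+\beta)U^{3/2}\Gamma^2\,.
\end{equation*}
The factor $1+\beta$ cancels against the one in \eqref{eq:KD}. With an absolute constant $C$, we arrive at
\begin{equation}\label{eq:major}
|K|DU^{-3/2}\leq C\,\Gamma^2\quad\text{a.e.~in }Q_T\,.
\end{equation}

Since $\rho^{1/4}$ is integrable, $\Gamma$ converges in $L^2(Q_T)$ to a constant multiple of $G$. On $\{w=0\}$ we have $w_x=0$, hence $w_{xx}=0$ and $G=0$ almost everywhere. So \eqref{eq:major} proves the claim on this set. On $\{w>0\}$ we have $KU^{-3/2}\to0$ almost everywhere, because $u(t),v(t)\in C^1(\T)$ for a.e.~$t$. Moreover, $D\leq29B$ is bounded in $L^1(Q_T)$ by \eqref{eq:flux}. The product therefore tends to zero in measure on $\{w>0\}$. Along any sequence $\eps\downarrow0$ it is uniformly integrable by \eqref{eq:major}, and Vitali's theorem applies.
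\end{proof}

Mollifying \eqref{eq:dist} gives $\pa_tU+\frac12LU=M[v_x^2]_\eps$. By \eqref{eq:res} this means $V\Res(V)=MK$. Hence \eqref{eq:min} gives, for every $\lambda\in\R$,
\begin{equation*}
2\pa_tV+LV-2\lambda V_{xx}+\lambda^2V\geq V^{-1}MK\,.
\end{equation*}
Multiply by $0\leq\phi\in C_c^\infty([0,T)\times\T)$ and integrate by parts:
\begin{equation*}
\int_0^T\left(V,\,-2\pa_t\phi+L^*\phi-2\lambda\phi_{xx}+\lambda^2\phi\right)\dd t\geq2(V(0),\phi(0))+\int_0^T\left(K,M^*(\phi U^{-1/2})\right)\dd t\,.
\end{equation*}
Since $|U_x|\leq D$, the chain rule gives $|M^*(\phi U^{-1/2})|\leq C_{\phi,\delta}\,DU^{-3/2}$. The last integral therefore tends to zero by Proposition \ref{prop:comm}. Furthermore, $V\to v$ in $L^2(Q_T)$ and $V(0)\to\sqrt{u_0}$ in $L^2(\T)$, because $U\to u$ and $[u_0]_\eps\to u_0$ in $L^1$. In the limit we obtain \eqref{eq:adm}. As $\|v(t)\|_2=1$, the function $v$ is admissible, and Theorem \ref{tm:main} is proved.\qed

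\subsection{Large time behavior}
For the decay rate we quote one result, the sharp Sobolev inequality on the circle \cite{Bec93}. For exponent $4$ and a circle of length one it reads
\begin{equation}\label{eq:sob}
\|f\|_4^2-\|f\|_2^2\leq\frac1{2\pi^2}\|f_x\|_2^2\,,\qquad f\in H^1(\T)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tm:ltb}]
Every weak solution is the square of an admissible function on $[0,\infty)$, so continuity and contractivity follow from Proposition \ref{prop:contr}. Unit mass gives $\E(u)=4(1-\int_\T v\,\dd x)=4(\|w\|_4^2-\|w\|_2^2)$. By \eqref{eq:diss} and weak lower semicontinuity,
\begin{equation*}
\E(u(t))+8\int_s^t\|w_{xx}\|_2^2\,\dd t'\leq\E(u(s))\,,\qquad0\leq s<t\,.
\end{equation*}
From \eqref{eq:sob} and $2\pi\|w_x\|_2\leq\|w_{xx}\|_2$ we get $2\pi^4\E(u)\leq\|w_{xx}\|_2^2$. Hence $\frac{\dd}{\dd t}\E(u)\leq-16\pi^4\E(u)$ in the sense of distributions, and $\E(u(t))\leq\E(u_0)e^{-16\pi^4t}$. It remains to note that $\|u-1\|_1\leq\|v+1\|_2\|v-1\|_2\leq\sqrt{2\E(u)}$.
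\end{proof}

\begin{remark}
The prefactor $\sqrt{2\E(u_0)}$ cannot be replaced by $\sqrt{\E(u_0)}$, which is the one printed in the preprint \cite{Buk20}. For $u_0=1+a\cos2\pi x$ and $a\downarrow0$ we have $\|u_0-1\|_1=2a/\pi$, whereas $\sqrt{\E(u_0)}=a/2+o(a)$. The smaller bound thus fails for small $t$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bec93} W.~Beckner. Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality. \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BeBr00} J.-D.~Benamou and Y.~Brenier. A computational fluid mechanics solution to the Monge-Kantorovich mass transfer problem. \emph{Numer. Math.} 84 (2000), 375--393.

\bibitem{BLS94} P.~Bleher, J.~Lebowitz and E.~Speer. Existence and positivity of solutions of a fourth-order nonlinear PDE describing interface fluctuations. \emph{Comm. Pure Appl. Math.} 47 (1994), 923--942.

\bibitem{BGT15} C.~Bordenave, P.~Germain and T.~Trogdon. An extension of the Derrida-Lebowitz-Speer-Spohn equation. \emph{J. Phys. A} 48 (2015); arXiv:1402.6620.

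\bibitem{Buk20} M.~Bukal. Well-posedness and convergence of a numerical scheme for the corrected Derrida-Lebowitz-Speer-Spohn equation using the Hellinger distance. arXiv:2001.02305 (2020).

\bibitem{DLSS91} B.~Derrida, J.~Lebowitz, E.~Speer and H.~Spohn. Fluctuations of a stationary nonequilibrium interface. \emph{Phys. Rev. Lett.} 67 (1991), 165--168.

\bibitem{DiLi89} R.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the Derrida-Lebowitz-Speer-Spohn equation and quantum drift-diffusion models. \emph{Comm. Partial Differential Equations} 38 (2013), 2004--2047.

\bibitem{GST09} U.~Gianazza, G.~Savar\'e and G.~Toscani. The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation. \emph{Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

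\bibitem{JuMa08} A.~J\"ungel and D.~Matthes. The Derrida-Lebowitz-Speer-Spohn equation: existence, nonuniqueness, and decay rates of the solutions. \emph{SIAM J. Math. Anal.} 39 (2008), 1996--2015.

\bibitem{JuPi00} A.~J\"ungel and R.~Pinnau. Global nonnegative solutions of a nonlinear fourth-order parabolic equation for quantum systems. \emph{SIAM J. Math. Anal.} 32 (2000), 760--777.

\bibitem{JuPi01} A.~J\"ungel and R.~Pinnau. A positivity-preserving numerical scheme for a nonlinear fourth order parabolic system. \emph{SIAM J. Numer. Anal.} 39 (2001), 385--406.

\bibitem{LiVi95} P.-L.~Lions and C.~Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.

\bibitem{MRSS23} D.~Matthes, E.-M.~Rott, G.~Savar\'e and A.~Schlichting. A structure preserving discretization for the Derrida-Lebowitz-Speer-Spohn equation based on diffusive transport. \emph{Numer. Math.} (2025); arXiv:2312.13284.

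\bibitem{MSS26} D.~Matthes, G.~Savar\'e and A.~Schlichting. Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida-Lebowitz-Speer-Spohn) equation. arXiv:2608.16792 (2026).

\bibitem{Min62} G.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\end{thebibliography}

\end{document}
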